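\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ext}{\bigwedge\nolimits}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Rop}{\mathfrak{R}}
\newcommand{\W}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
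\renewcommand{\labelenumi}{(\alph{enumi})}
\numberwithin{equation}{section}

\title[Frankel-type theorems]{Frankel-type theorems in dimensions three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q10, 32Q15, 53C55, 14J45}

\begin{document}

\begin{abstract}
We prove that a compact K\"ahler fourfold with $6$-positive K\"ahler curvature operator is biholomorphic to $\CP^4$. The product $\CP^1\times\CP^3$ shows that the constant $6$ is optimal.

We also prove that a compact K\"ahler threefold with $3$-positive K\"ahler curvature operator is biholomorphic to $\CP^3$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with curvature conditions that single out complex projective space. By the solution of the Frankel conjecture due to Mori \cite{Mori} and Siu-Yau \cite{SiuYau}, a compact K\"ahler manifold of positive bisectional curvature is biholomorphic to $\CP^n$. Throughout, manifolds are connected and $n\geq 2$ is the complex dimension.

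The restriction of the curvature operator of a K\"ahler manifold to $\mathfrak{u}(n)$ is known as the \emph{K\"ahler curvature operator}. If $\mu_1\leq\ldots\leq\mu_{n^2}$ are its eigenvalues, it is called \emph{$k$-positive} if
\begin{align*}
\mu_1+\ldots+\mu_{\lfloor k\rfloor}+(k-\lfloor k\rfloor)\,\mu_{\lfloor k\rfloor+1}>0 .
\end{align*}

Chen \cite{Chen} and Gu-Zhang \cite{GuZhang} extended the theorem of Mori and Siu-Yau to positive orthogonal bisectional curvature. This covers $2$-positive K\"ahler curvature operators.

For larger $k$, the Bochner technique gives information on the cohomology. Petersen-Wink \cite{PWHodge} showed that manifolds with $(3-\frac{2}{n})$-positive K\"ahler curvature operators have the rational cohomology ring of $\CP^n$, and that $(n+1-p)$-positivity rules out primitive harmonic $(p,p)$-forms. Their bound for $(n-1,1)$-forms was recently improved by Wink \cite{WinkKaehler} and by Li-Ricci-Wink \cite{LRW}. These results do not identify the complex structure.

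This leads to the problem of finding the largest $k$ for which $k$-positivity forces a compact K\"ahler manifold to be biholomorphic to $\CP^n$. The K\"ahler curvature operator of $\CP^1\times\CP^{n-1}$ is nonnegative and has a kernel of dimension $2n-2$. It is therefore $k$-positive for every $k>2n-2$, and the answer lies between $2$ and $2n-2$. The two bounds agree only for surfaces. We solve the problem for fourfolds.

\begin{maintheorem}\label{MainFourfolds}
Let $(M,g)$ be a compact K\"ahler manifold of complex dimension $4$.

If the K\"ahler curvature operator is $6$-positive, then $M$ is biholomorphic to $\CP^4$.
\end{maintheorem}

In view of $\CP^1\times\CP^3$, the statement is false for every constant larger than $6$. Note that $6$-positivity does not imply a pointwise sign for the Ricci curvature, see example \ref{NegativeRicci}.

The closest earlier result is due to Ni-Wang-Zheng \cite{NWZ}, who studied manifolds of positive orthogonal Ricci curvature. This condition follows from $(2n-2)$-positivity. They proved that a fourfold of this kind is either $\CP^2\times\CP^2$ or a Fano manifold with $b_2=1$ and pseudoindex at least $3$. The second class contains, for example, the quadric and all smooth cubics. In dimension three they showed that only $\CP^3$ and the quadric occur.

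The quadric threefold has the Hodge numbers of $\CP^3$, so vanishing theorems for harmonic forms cannot exclude it. With forms twisted by a line bundle we obtain

\begin{maintheorem}\label{MainThreefolds}
Let $(M,g)$ be a compact K\"ahler manifold of complex dimension $3$.

If the K\"ahler curvature operator is $3$-positive, then $M$ is biholomorphic to $\CP^3$.
\end{maintheorem}

Thus the optimal constant for threefolds lies between $3$ and $4$. We do not determine it, and we do not solve the problem for $n\geq 5$.

\vspace{2mm}

Both proofs start from the classification in \cite{NWZ}. We express curvature terms as weighted sums of the eigenvalues $\mu_\alpha$ and, following \cite{PWBetti,PWHodge}, compare the largest weight with the total weight. As in \cite{WinkThorpe,WinkKaehler}, the Bianchi identity is used to redistribute the weights.

Theorem \ref{MainFourfolds} rests on two new estimates. The first raises the threshold for primitive $(2,2)$-forms from $3$ to $6$. Via $\mathfrak{su}(4)\cong\mathfrak{so}(6)$, it reduces to an eigenvalue bound for symmetric matrices with constant row sums. As a consequence, $b_4(M)=1$. The second is a pointwise inequality for Chern forms, which gives
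\begin{align*}
(2c_1^2-3c_2)\cdot[\omega]^2>0 .
\end{align*}
The Riemann-Roch and signature theorems allow the values $c_1^4=225$ and $c_1^2c_2=150$, and this inequality excludes them. The remaining values are handled with minimal rational curves.

\vspace{2mm}

Section \ref{SectionPreliminaries} collects the Bochner formulas and the results from algebraic geometry that we need. In section \ref{SectionForms} we compute the middle cohomology of the fourfolds in Theorem \ref{MainFourfolds}. Section \ref{SectionChern} establishes the Chern number inequality and completes the proof. Theorem \ref{MainThreefolds} is proved in section \ref{SectionThreefolds}.

\section{Preliminaries}\label{SectionPreliminaries}

\subsection{K\"ahler curvature tensors}
Let $e_1,\ldots,e_n$ be a unitary basis of $V=T^{1,0}_xM$. The curvature tensor satisfies
\begin{align*}
R_{a\bar b c\bar d}=R_{c\bar b a\bar d}=R_{a\bar d c\bar b}=\overline{R_{b\bar a d\bar c}},
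\end{align*}
and its sign is fixed by $R_{1\bar 1 1\bar 1}>0$ on $\CP^n$. Set $\Ric_{a\bar b}=\sum_c R_{a\bar b c\bar c}$ and $s=\sum_a\Ric_{a\bar a}$. We write $|R|^2$ and $|\Ric|^2$ for the sums of the squared moduli of these components.

Identify $\mathfrak{u}(n)$ with the Hermitian matrices, equipped with $\langle A,B\rangle=\tr(AB)$. If $\{A_\alpha\}$ is an orthonormal eigenbasis of the K\"ahler curvature operator $\Rop$, then
\begin{align}\label{Eigenbasis}
R_{a\bar b c\bar d}=\sum_\alpha \mu_\alpha (A_\alpha)_{ab}(A_\alpha)_{cd}.
\end{align}
The symmetries of $R$ imply
\begin{align}\label{Contractions}
\Ric=\sum_\alpha\mu_\alpha A_\alpha^2,\quad s=\sum_\alpha\mu_\alpha,\quad
|R|^2=\sum_\alpha\mu_\alpha^2=\sum_{\alpha,\beta}\mu_\alpha\mu_\beta\tr(A_\alpha A_\beta A_\alpha A_\beta).
\end{align}
The trace-free part of $A$ is denoted by $A^0$, and $x_+=\max\{x,0\}$.

\begin{example}\label{NegativeRicci}
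For $n=4$, the Fubini-Study tensor $\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{cb}$ has $\Rop\geq\id$ and $\Ric=5\id$. Decrease the component $R_{1\bar11\bar1}$ by $\frac{11}{2}$. The new tensor satisfies $\mu_1+\ldots+\mu_6\geq\frac12$ and $\Ric_{1\bar1}=-\frac12$.
\end{example}

The following weight principle goes back to \cite{PWBetti,PWHodge}.

\begin{lemma}\label{WeightPrinciple}
Let $1\leq k\leq n^2$ be an integer and let $\W$ be a self-adjoint operator on $\mathfrak{u}(n)$ with $0\leq\W\leq\frac{\tr\W}{k}\id$. Then
\begin{align*}
\tr(\Rop\W)\geq\frac{\tr\W}{k}\,(\mu_1+\ldots+\mu_k).
\end{align*}
\end{lemma}
\begin{proof}
We have
\begin{align*}
\tr(\Rop\W)-\mu_k\tr\W=\sum_\alpha(\mu_\alpha-\mu_k)\langle\W A_\alpha,A_\alpha\rangle
\geq\frac{\tr\W}{k}\sum_{\alpha\leq k}(\mu_\alpha-\mu_k). \qquad\qedhere
\end{align*}
\end{proof}

In particular, the trace of $\Rop$ over a $k$-dimensional subspace is at least $\mu_1+\ldots+\mu_k$.

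Let $E_{ab}$ denote the matrix units. The matrices $E_{aa}$ together with
\begin{align*}
X_{ab}=\tfrac{1}{\sqrt2}(E_{ab}+E_{ba}),\qquad Y_{ab}=\tfrac{\sqrt{-1}}{\sqrt2}(E_{ab}-E_{ba})\qquad(a<b)
\end{align*}
form an orthonormal basis. With $B_{ab}=R_{a\bar a b\bar b}$ and $S_{ab}=\operatorname{Re}R_{a\bar b a\bar b}$ we have
\begin{align}\label{Entries}
\begin{gathered}
\langle\Rop E_{aa},E_{bb}\rangle=B_{ab},\\
\langle\Rop X_{ab},X_{ab}\rangle=B_{ab}+S_{ab},\qquad \langle\Rop Y_{ab},Y_{ab}\rangle=B_{ab}-S_{ab}.
\end{gathered}
\end{align}
Thus $B_{ab}$ occurs both on and off the diagonal of $\Rop$. The next lemma is immediate from \eqref{Entries}. It is an instance of the Thorpe trick in \cite{WinkThorpe,WinkKaehler}.

\begin{lemma}\label{Redistribution}
Let $d_a,k_{ab},l_{ab},t_{ab}\in\R$, where the last three are defined for $a\neq b$ and are symmetric in $a,b$. Let $D$ be the matrix with diagonal entries $d_a$ and off-diagonal entries $-t_{ab}$. Let $\W$ act by $D$ on the span of the $E_{aa}$, and set
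\begin{align*}
\W X_{ab}=(k_{ab}+t_{ab}+l_{ab})X_{ab},\qquad \W Y_{ab}=(k_{ab}+t_{ab}-l_{ab})Y_{ab}.
\end{align*}
Then $\tr\W=\sum_a d_a+2\sum_{a<b}(k_{ab}+t_{ab})$ and, independently of the $t_{ab}$,
\begin{align*}
\tr(\Rop\W)=\sum_a d_aB_{aa}+2\sum_{a<b}(k_{ab}B_{ab}+l_{ab}S_{ab}).
\end{align*}
\end{lemma}

\subsection{The Bochner technique}
Let $(M,g)$ be a compact K\"ahler manifold. A real harmonic form $\psi$ satisfies
\begin{align}\label{BochnerForms}
0=\int_M|\nabla\psi|^2+\sum_\alpha\mu_\alpha|\Xi_\alpha\psi|^2,
\end{align}
where $\Xi_\alpha\in\mathfrak{u}(n)$ corresponds to $A_\alpha$ and acts on forms as a derivation, see \cite[Section 1]{PWHodge}.

We also need a formula for $(0,1)$-forms with values in $T_M\otimes K_M\otimes F$. Here $T_M$ is the holomorphic tangent bundle, $K_M$ is the canonical bundle and $F$ is a Hermitian holomorphic line bundle. After raising the form index $a$, such a form is a section $\varphi^{ai}$ of $T_M\otimes T_M\otimes K_M\otimes F$. The computation below follows Calabi-Vesentini \cite{CalabiVesentini}. For trivial $F$, the resulting family of formulas is the one used in \cite{LRW}.

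\begin{proposition}\label{TwistedBochner}
Suppose that $F$ has curvature $[\nabla_a,\nabla_{\bar b}]=c\,\delta_{ab}$ for a constant $c$. Assume that either $c>0$, or that $F$ is trivial, $c=0$ and $h^{n-2,0}(M)=0$.

Then every harmonic $(0,1)$-form $\varphi$ with values in $T_M\otimes K_M\otimes F$ is symmetric, and for all $\theta\in\R$
\begin{align*}
0=\int_M(1-\theta)|\nabla^{0,1}\varphi|^2+\theta|\nabla^{1,0}\varphi|^2+\big((1-n\theta)c+Q_\theta\big)|\varphi|^2 .
\end{align*}
At a point where $\varphi\neq0$, choose a unitary basis in which $\varphi=|\varphi|\diag(\sigma_1,\ldots,\sigma_n)$ with $\sigma_a\geq0$ and $\sum_a\sigma_a^2=1$. There the curvature term is
\begin{align*}
Q_\theta=\sum_a\big(\theta+(1-2\theta)\sigma_a^2\big)B_{aa}
+2\sum_{a<b}\big(\theta(1-\sigma_a^2-\sigma_b^2)B_{ab}+\sigma_a\sigma_bS_{ab}\big).
\end{align*}
\end{proposition}
\begin{proof}
We sum over repeated indices. Harmonicity means that $\nabla_{\bar b}\varphi^{ai}=\nabla_{\bar a}\varphi^{bi}$ and $\nabla_b\varphi^{bi}=0$. The commutator $[\nabla_a,\nabla_{\bar b}]$ maps a vector $v$ to the vector with components $R_{a\bar b j\bar i}v^j$, and it acts on $K_M\otimes F$ by $c\,\delta_{ab}-\Ric_{a\bar b}$. Hence
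\begin{align}\label{Laplacian}
\nabla_b\nabla_{\bar b}\varphi^{ai}=[\nabla_b,\nabla_{\bar a}]\varphi^{bi}=R_{b\bar a j\bar i}\varphi^{bj}+c\,\varphi^{ai},
\end{align}
because the Ricci terms coming from the first index and from $K_M$ cancel.

The curvature term in \eqref{Laplacian} is symmetric in $a,i$. So the skew part $\eta$ of $\varphi$ satisfies $\nabla_b\nabla_{\bar b}\eta=c\,\eta$, and thus $\int_M|\nabla^{0,1}\eta|^2+c|\eta|^2=0$. If $c>0$, then $\eta=0$. In the other case $\eta$ is a holomorphic section of $\Ext^2T_M\otimes K_M\cong\Omega^{n-2}_M$, and again $\eta=0$.

Integration by parts now gives
\begin{align*}
0&=\int_M|\nabla^{0,1}\varphi|^2+R_{b\bar a j\bar i}\varphi^{bj}\overline{\varphi^{ai}}+c|\varphi|^2,\\
0&=\int_M|\nabla^{1,0}\varphi|^2-|\nabla^{0,1}\varphi|^2-2\Ric_{b\bar a}\varphi^{bi}\overline{\varphi^{ai}}+(s-nc)|\varphi|^2 .
\end{align*}
The first identity comes from \eqref{Laplacian}, the second from pairing $[\nabla_b,\nabla_{\bar b}]\varphi$ with $\varphi$. Add $\theta$ times the second to the first. The diagonal form of $\varphi$ exists by Takagi's factorization of complex symmetric matrices, and inserting it yields $Q_\theta$.
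\end{proof}

\subsection{Rational curves}
The orthogonal Ricci curvature in the direction $e_1$ is $\sum_{b\geq2}B_{1b}$. By \eqref{Entries} it is half the trace of $\Rop$ over the span of the $X_{1b}$ and $Y_{1b}$. It is therefore positive if $\Rop$ is $(2n-2)$-positive.

\begin{theorem}[Ni-Wang-Zheng \cite{NWZ}]\label{NWZ}
Let $M$ be a compact K\"ahler manifold with positive orthogonal Ricci curvature.
\begin{enumerate}
\item If $n=3$, then $M$ is biholomorphic to $\CP^3$ or to a smooth quadric in $\CP^4$.
\item If $n=4$, then either $M$ is biholomorphic to $\CP^2\times\CP^2$, or $M$ is a Fano manifold with $b_2=1$ in which every rational curve $C$ satisfies $c_1\cdot C\geq3$.
\end{enumerate}
\end{theorem}

By Mori's work \cite{Mori}, a general point of an $n$-dimensional Fano manifold lies on a rational curve $C$ with $c_1\cdot C\leq n+1$. We use two results on the curves of least degree.

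\begin{theorem}\label{MinimalCurves}
Let $M$ be a Fano manifold of dimension $n$, and let $p+2$ be the least value of $c_1\cdot C$ among rational curves $C$ through a general point $x$.
\begin{enumerate}
\item If $p=n-1$, then $M$ is biholomorphic to $\CP^n$.
\item If $\ch_2(T_M)=\gamma\, c_1^2$ in $H^4(M,\Q)$, then there is a projective manifold $H$ of dimension $p$ with an ample line bundle $L$ such that
\begin{align*}
c_1(H)=\Big(\frac p2+(p+2)^2\gamma\Big)c_1(L)\ \text{ in } H^2(H,\Q).
\end{align*}
\end{enumerate}
\end{theorem}

Part (a) is due to Cho-Miyaoka-Shepherd-Barron \cite{CMSB}. In part (b), $(H,L)$ is a polarized family of rational curves of degree $p+2$ through $x$. If $\pi$ and $\operatorname{ev}$ are the maps from its universal curve to $H$ and $M$, then Araujo-Castravet \cite[Proposition 1.3 and Section 2]{AraujoCastravet} show that
\begin{align*}
c_1(H)=\pi_*\operatorname{ev}^*\ch_2(T_M)+\frac p2\,c_1(L)\quad\text{and}\quad\pi_*\operatorname{ev}^*c_1^2=(p+2)^2c_1(L).
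\end{align*}

\section{Harmonic forms on K\"ahler fourfolds}\label{SectionForms}

The estimate for $(2,2)$-forms is based on the following lemma.

\begin{lemma}\label{RowSums}
Let $r$ be a real symmetric $N\times N$ matrix, $N\geq4$, with zero diagonal and with all row sums equal to $d$. Set $\nu_{ij}=(-r_{ij})_+$ and $\nu=\sum_{i<j}\nu_{ij}$.

Then every eigenvalue of $r$ is at most $d+\nu$.
\end{lemma}
\begin{proof}
Let $\nu_i=\sum_j\nu_{ij}$, so that $\nu_i\geq-d$ for all $i$. We first check that
\begin{align}\label{DegreeBound}
\nu_i\leq d+\nu .
\end{align}
If $\nu_{ik}=0$ for some $k\neq i$, then $\nu\geq\nu_i+\nu_k\geq\nu_i-d$. Otherwise $-d=\nu_i>0$, and $2\nu=\sum_k\nu_k\geq4\nu_i$ gives \eqref{DegreeBound} as well.

Suppose that $ry=\lambda y$ with $y\neq0$ and $\kappa=\lambda-d>\nu$. We may assume $y_1=1\geq|y_j|$ for all $j$. Set
\begin{align*}
I=\{k\geq2\mid y_k>0\},\qquad J=\{j\mid y_j\leq0\},\qquad z=\sum_{k\in I}y_k .
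\end{align*}
From now on $k,l$ run through $I$ and $j$ runs through $J$. Summing the equations $\kappa y_i=\sum_{h=1}^N r_{ih}(y_h-y_i)$ over $i\in\{1\}\cup I$ yields
\begin{align}\label{FirstSum}
\kappa(1+z)=-\sum_j r_{1j}(1+|y_j|)-\sum_{k,j}r_{kj}(y_k+|y_j|).
\end{align}
Summing $\lambda y_k=(ry)_k$ over $I$ and using $\sum_k r_{1k}=d-\sum_j r_{1j}$ yields
\begin{align}\label{SecondSum}
\lambda(1-z)-\kappa=\sum_j r_{1j}+\sum_{k,j}r_{kj}|y_j|-\sum_{k<l}r_{kl}(y_k+y_l).
\end{align}
Let $w=\sum_j\nu_{1j}$. By \eqref{DegreeBound} we have $0\leq w<\lambda$, so $\vartheta=w/\lambda\in[0,1)$. Adding $\vartheta$ times \eqref{SecondSum} to \eqref{FirstSum} we obtain
\begin{align*}
\kappa(1+z-\vartheta)+w(1-z)=&-\sum_j r_{1j}(1-\vartheta+|y_j|)-\sum_{k,j}r_{kj}\big(y_k+(1-\vartheta)|y_j|\big)\\
&-\sum_{k<l}r_{kl}\,\vartheta(y_k+y_l).
\end{align*}
The coefficients of $-r$ lie in $[0,2-\vartheta]$ in the first sum and in $[0,1+z-\vartheta]$ in the other two. Hence the right hand side is at most $w(2-\vartheta)+(\nu-w)(1+z-\vartheta)$. It follows that $\kappa(1+z-\vartheta)\leq\nu(1+z-\vartheta)$, which contradicts $\kappa>\nu$.
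\end{proof}

\begin{proposition}\label{TwoTwoForms}
On a compact K\"ahler fourfold with $6$-positive K\"ahler curvature operator, every primitive harmonic $(2,2)$-form vanishes.
\end{proposition}
\begin{proof}
It suffices to show that the curvature term in \eqref{BochnerForms} is positive for every nonzero real primitive $(2,2)$-form $\psi$ at a point.

Under $\mathfrak{su}(4)\cong\mathfrak{so}(6)$, the module $\Ext^2V$ is the complexification of $\R^6$. This isomorphism of Lie algebras is an isometry if the standard generators of $\mathfrak{so}(6)$ have unit length. Indeed, the unit matrix $\frac12\diag(1,1,-1,-1)$ acts on $\Ext^2V$ with eigenvalues $1,-1,0,0,0,0$. The $(2,2)$-forms decompose as $\C\oplus\Ext^2\C^6\oplus\operatorname{Sym}^2_0\C^6$, and the first two summands come from $(1,1)$-forms. So the real primitive $(2,2)$-forms correspond to the trace-free symmetric endomorphisms of $\R^6$. The center of $\mathfrak{u}(4)$ acts trivially on them.

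After scaling, there is an orthonormal basis $u_1,\ldots,u_6$ of $\R^6$ in which $\psi=\diag(x_1,\ldots,x_6)$ with $\sum x_i=0$ and $\sum x_i^2=1$. For $i\neq j$ set $\rho_{ij}=\langle\Rop(u_i\wedge u_j),u_i\wedge u_j\rangle$. For $\Xi=\sum_{i<j}a_{ij}\,u_i\wedge u_j$ we have $|\Xi\psi|^2=2\sum_{i<j}a_{ij}^2(x_i-x_j)^2$. Thus
\begin{align}\label{CurvatureTermTwoTwo}
\sum_\alpha\mu_\alpha|\Xi_\alpha\psi|^2=2\sum_{i<j}\rho_{ij}(x_i-x_j)^2 .
\end{align}

We claim that $\sum_{j\neq i}\rho_{ij}$ does not depend on $i$. By \eqref{Eigenbasis} and the symmetries of $R$, the operator $\sum_\alpha\mu_\alpha A_\alpha\otimes A_\alpha$ vanishes on $\Ext^2V$. If matrices act on $\Ext^2V$ as derivations, it follows from \eqref{Contractions} that
\begin{align*}
\sum_\alpha\mu_\alpha|A_\alpha u_i|^2=\langle\Ric u_i,u_i\rangle .
\end{align*}
A trace-free Hermitian matrix acts as $\sqrt{-1}$ times a real skew-symmetric map, so $\langle A^0u_i,u_i\rangle=0$. Hence $\langle\Ric u_i,u_i\rangle=\frac s2$ and $|Au_i|^2=|A^0u_i|^2+\frac14(\tr A)^2$. The claim follows from
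\begin{align*}
\sum_{j\neq i}\rho_{ij}=\sum_\alpha\mu_\alpha|A_\alpha^0u_i|^2=\frac s2-\frac14\sum_\alpha\mu_\alpha(\tr A_\alpha)^2 .
\end{align*}

Let $\rho$ be the sixth smallest of the fifteen numbers $\rho_{ij}$, $i<j$, and let $\Sigma$ be the sum of the six smallest. Then $\Sigma\geq\mu_1+\ldots+\mu_6>0$. Lemma \ref{RowSums} applies to the matrix $r$ with zero diagonal and off-diagonal entries $\rho_{ij}-\rho$, for which $\nu=6\rho-\Sigma$. Since $\sum_{i<j}(x_i-x_j)^2=6$, we find
\begin{align*}
\sum_{i<j}\rho_{ij}(x_i-x_j)^2=6\rho+d-\langle rx,x\rangle\geq6\rho-\nu=\Sigma>0 .
\end{align*}
Thus \eqref{CurvatureTermTwoTwo} is positive.
\end{proof}

The next proposition is contained in the results of \cite{WinkKaehler} and \cite{LRW}. The case we need has a short proof.

\begin{proposition}\label{ThreeOneForms}
A compact K\"ahler fourfold with $h^{2,0}=0$ and $6$-positive K\"ahler curvature operator satisfies $h^{3,1}=0$.
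\end{proposition}
\begin{proof}
Note that $\Omega_M^3\cong T_M\otimes K_M$. By proposition \ref{TwistedBochner} with $F$ trivial, it suffices to show $Q_{1/2}>0$. Lemma \ref{Redistribution} gives $2Q_{1/2}=\tr(\Rop\W)$ for
\begin{align*}
d_a=1,\quad k_{ab}=1-\sigma_a^2-\sigma_b^2,\quad l_{ab}=2\sigma_a\sigma_b,\quad t_{ab}=(l_{ab}-k_{ab})_+ .
\end{align*}
Fix $a$ and let $I=\{b\neq a\mid t_{ab}>0\}$. By the Cauchy-Schwarz inequality,
\begin{align*}
\sum_{b\neq a}t_{ab}\leq2\sigma_a\sum_{b\in I}\sigma_b-(|I|-1)\sum_{b\in I}\sigma_b^2\leq\sigma_a^2+\sum_{b\in I}\sigma_b^2\leq1 .
\end{align*}
Let $\tau\in[0,1]$ be the largest of these four sums. The eigenvalues of $D$ lie in $[1-\tau,1+\tau]$. Since $k_{ab}+l_{ab}\leq1$, the remaining eigenvalues of $\W$ lie in $[0,1+\tau]$. Moreover,
\begin{align*}
\tr\W=10+2\sum_{a<b}t_{ab}\geq10+2\tau\geq6(1+\tau).
\end{align*}
Lemma \ref{WeightPrinciple} now shows $Q_{1/2}>0$.
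\end{proof}

\begin{corollary}\label{BettiNumbers}
A compact K\"ahler fourfold with $6$-positive K\"ahler curvature operator is a Fano manifold with $b_2=b_4=1$, and all of its rational curves satisfy $c_1\cdot C\geq3$.
\end{corollary}
\begin{proof}
Proposition \ref{TwoTwoForms} and the Lefschetz decomposition give $h^{2,2}=h^{1,1}$. This fails for $\CP^2\times\CP^2$, so the second alternative in theorem \ref{NWZ} (b) holds. In particular, $h^{2,2}=1$. Kodaira vanishing gives $h^{2,0}=h^{4,0}=0$, and proposition \ref{ThreeOneForms} gives $h^{3,1}=0$.
\end{proof}

\section{Chern numbers of K\"ahler fourfolds}\label{SectionChern}

\begin{proposition}\label{ChernInequality}
Let $M$ be a compact K\"ahler fourfold with K\"ahler form $\omega$. If the K\"ahler curvature operator is $6$-positive, then
\begin{align*}
(2c_1^2-3c_2)\cdot[\omega]^2>0 .
\end{align*}
\end{proposition}
\begin{proof}
For $(1,1)$-forms $\xi,\eta$, identified with their coefficient matrices so that $\omega$ is the identity, we have $12\,\xi\wedge\eta\wedge\omega^2=(\tr\xi\tr\eta-\tr(\xi\eta))\,\omega^4$. Hence Chern-Weil theory provides a constant $C>0$ with
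\begin{align*}
c_1^2\cdot[\omega]^2=C\int_M s^2-|\Ric|^2,\qquad(c_1^2-2c_2)\cdot[\omega]^2=C\int_M|\Ric|^2-|R|^2 .
\end{align*}
Adding three times the second formula to the first, we see that it suffices to prove
\begin{align*}
P=s^2+2|\Ric|^2-3|R|^2>0 .
\end{align*}

For Hermitian matrices, $|[A,B]|^2=2\tr(A^2B^2)-2\tr(ABAB)$. Thus \eqref{Contractions} shows that $P=\langle G\mu,\mu\rangle$, where $\mu=(\mu_1,\ldots,\mu_{16})$ and
\begin{align*}
G_{\alpha\alpha}=0,\qquad G_{\alpha\beta}=1+|[A_\alpha,A_\beta]|^2\ \text{ for }\alpha\neq\beta .
\end{align*}
Set $\tau_\alpha=|A_\alpha^0|^2\in[0,1]$ and note that $\sum_\alpha\tau_\alpha=\dim\mathfrak{su}(4)=15$. If $A_\alpha$ has eigenvalues $a_1,\ldots,a_4$, then $[A_\alpha,\cdot\,]$ has eigenvalues $a_i-a_j$. These satisfy $(a_i-a_j)^2\leq2\tau_\alpha$ and $\sum_{i,j}(a_i-a_j)^2=8\tau_\alpha$. Therefore
\begin{align*}
0\leq G_{\alpha\beta}\leq1+2\tau_\alpha,\qquad\sum_\beta G_{\alpha\beta}=15+8\tau_\alpha\leq23,\qquad\sum_{\alpha,\beta}G_{\alpha\beta}=360 .
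\end{align*}

Since $\mu_6>0$, we can write $\mu=u+\mu_6v$ with
\begin{align*}
u_\alpha=(\mu_\alpha-\mu_6)_+,\qquad v_\alpha=1-w_\alpha,\qquad w_\alpha=\Big(1-\frac{\mu_\alpha}{\mu_6}\Big)_+ .
\end{align*}
The curvature assumption says that $\sum_\alpha w_\alpha<6$. It follows that
\begin{align*}
(Gv)_\alpha\geq15+8\tau_\alpha-6(1+2\tau_\alpha)>0\quad\text{and}\quad\langle Gv,v\rangle\geq360-2\cdot6\cdot23>0 .
\end{align*}
As $u$ and $G$ have nonnegative entries, $P=\langle Gu,u\rangle+2\mu_6\langle Gv,u\rangle+\mu_6^2\langle Gv,v\rangle>0$.
\end{proof}

The quadratic equation in the following lemma is familiar from the work of Libgober-Wood \cite{LibgoberWood} and Yeung \cite{Yeung} on manifolds with the cohomology of $\CP^4$. It does not involve the third Betti number, which we have not controlled.

\begin{lemma}\label{Arithmetic}
Let $M$ be a Fano fourfold with $b_4=1$, and write $c_2=\beta c_1^2$ in $H^4(M,\Q)$. Then
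\begin{align}\label{Quadratic}
(3\beta^2+4\beta-1)\,c_1^4=675 .
\end{align}
Moreover, if $\beta<\frac23$, then $\beta\leq\frac25$.
\end{lemma}
\begin{proof}
Both $\chi(\mathcal{O}_M)$ and the signature are equal to $1$. Set $A=3c_2^2+4c_1^2c_2-c_1^4$ and $B=c_1c_3-c_4$. The Riemann-Roch theorem and the signature theorem read
\begin{align*}
A+B=720,\qquad A-14B=45 .
\end{align*}
Hence $A=675$, which is \eqref{Quadratic}.

By Poincar\'e duality, $H^4(M,\Z)$ modulo torsion has a generator $y$ with $y^2=1$. We may assume that $c_1^2=my$ and $c_2=\ell y$ with integers $m>0$ and $\ell$. Then \eqref{Quadratic} becomes
\begin{align*}
(3\ell+2m)^2=2025+7m^2 .
\end{align*}
Since $7$ is not a square modulo $5$, the integer $m$ is divisible by $5$. If $\frac25<\beta<\frac23$, then \eqref{Quadratic} gives $225<m^2<625$, and so $m=20$. However, $2025+7\cdot20^2=25\cdot193$ is not a square.
\end{proof}

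\begin{proof}[Proof of Theorem \ref{MainFourfolds}]
By corollary \ref{BettiNumbers}, $M$ is a Fano manifold with $b_2=b_4=1$. Write $c_2=\beta c_1^2$. Proposition \ref{ChernInequality} shows $\beta<\frac23$, and lemma \ref{Arithmetic} improves this to $\beta\leq\frac25$. Thus
\begin{align*}
\ch_2(T_M)=\gamma\, c_1^2\quad\text{with}\quad\gamma=\frac12-\beta\geq\frac1{10}.
\end{align*}

Let $p$ be as in theorem \ref{MinimalCurves}. We have $1\leq p\leq3$ by corollary \ref{BettiNumbers} and Mori's bound. If $p=3$, then $M$ is biholomorphic to $\CP^4$.

Suppose that $p\in\{1,2\}$. Then $c_1(H)=e\,c_1(L)$, where
\begin{align*}
e=\frac p2+(p+2)^2\gamma\geq\frac p2+\frac{(p+2)^2}{10}>p .
\end{align*}
In particular, $H$ is a Fano manifold, and it contains a rational curve $C$ with $e\,(L\cdot C)=c_1(H)\cdot C\leq p+1$. Since $2e>p+1$, this forces $L\cdot C=1$. Then $e$ is an integer, so $e=p+1$ and $\gamma=\frac1{2(p+2)}$.

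For $p=1$ we get $\beta=\frac13$, and \eqref{Quadratic} gives $c_1^4=\frac{2025}{2}$. For $p=2$ we get $\beta=\frac38$ and $c_1^4=\frac{64\cdot675}{59}$. Neither number is an integer, so these cases do not occur.
\end{proof}

\section{K\"ahler threefolds}\label{SectionThreefolds}

The choice $\theta=\frac1n$ removes the constant $c$ from the formula in proposition \ref{TwistedBochner}. In dimension three the remaining curvature term can be controlled.

\begin{proposition}\label{CurvatureTermThreefolds}
Let $n=3$ and let $\sigma_1,\sigma_2,\sigma_3\geq0$ satisfy $\sum_a\sigma_a^2=1$. If $\Rop$ is $3$-positive, then $Q_{1/3}>0$.
\end{proposition}
\begin{proof}
In this proof, $\{a,b,c\}=\{1,2,3\}$. Lemma \ref{Redistribution} gives $3Q_{1/3}=\tr(\Rop\W)$ for
\begin{align*}
d_a=1+\sigma_a^2,\quad k_{ab}=\sigma_c^2,\quad l_{ab}=3\sigma_a\sigma_b,\quad t_{ab}=(3\sigma_a\sigma_b-\sigma_c^2)_+ .
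\end{align*}
With $t=t_{12}+t_{13}+t_{23}$ we have $\tr\W=6+2t$. By lemma \ref{WeightPrinciple} it suffices to prove
\begin{align*}
0\leq\W\leq\Big(2+\frac23t\Big)\id .
\end{align*}

The eigenvalues on $X_{ab}$ and $Y_{ab}$ are nonnegative by the choice of $t_{ab}$. If $t_{ab}=0$, they are at most $2\sigma_c^2\leq2$. If $t_{ab}>0$, the larger one is
\begin{align*}
6\sigma_a\sigma_b\leq2(1-\sigma_c^2)+2\sigma_a\sigma_b\leq2+\frac23t_{ab}.
\end{align*}

It remains to consider the quadratic form
\begin{align*}
q(v)=\langle Dv,v\rangle=\sum_a\sigma_a^2(|v|^2+v_a^2)-2\sum_{a<b}t_{ab}v_av_b
\end{align*}
on $\R^3$. The upper bound follows from $t_{ab}\leq3\sigma_a\sigma_b$, because
\begin{align*}
\Big(2+\frac23t\Big)|v|^2-q(v)&\geq\sum_{a<b}\Big(\sigma_b^2v_a^2+\sigma_a^2v_b^2+\frac23t_{ab}(v_a^2+v_b^2)-2t_{ab}|v_av_b|\Big)\\
&\geq\sum_{a<b}\Big(2\sigma_a\sigma_b-\frac23t_{ab}\Big)|v_av_b|\geq0 .
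\end{align*}

For the lower bound $q(v)\geq0$ we may assume that all $v_a$ are positive, since $t_{ab}\geq0$. We distinguish cases according to the number of positive $t_{ab}$, and use that
\begin{align}\label{Splitting}
\frac9{\xi+\eta}\leq\frac1\xi+\frac4\eta\quad\text{for }\xi,\eta>0 .
\end{align}

First suppose that at most one is positive, say $t_{13}=t_{23}=0$. Then
\begin{align*}
q(v)\geq2(\sigma_1v_1-\sigma_2v_2)^2+(\sigma_1v_2-\sigma_2v_1)^2\geq0 .
\end{align*}

Next suppose that $t_{12},t_{13}>0$ and $t_{23}=0$. For $v=(1,y,z)$ we have
\begin{align*}
q(v)=\ &\sigma_1^2(2+y^2+z^2)+\sigma_2^2\big(2y^2+(1+z)^2\big)+\sigma_3^2\big(2z^2+(1+y)^2\big)\\
&-6\sigma_1(\sigma_2y+\sigma_3z).
\end{align*}
After completing the squares in $\sigma_2$ and $\sigma_3$, the claim reduces to
\begin{align}\label{TwoPositive}
\frac{9y^2}{2y^2+(1+z)^2}+\frac{9z^2}{2z^2+(1+y)^2}\leq2+y^2+z^2 .
\end{align}
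If $yz\geq4$, this holds because the left hand side is less than $9$. If $yz<4$, set $\xi=\frac{z(z+2)}{2y^2}$ and $\eta=\frac{y(y+2)}{2z^2}$. By \eqref{Splitting}, the left hand side of \eqref{TwoPositive} is at most
\begin{align*}
y^2+z^2+\frac2{1+\xi}+\frac2{1+\eta}.
\end{align*}
The last two terms add up to at most $2$, since $\xi\eta=\frac{(y+2)(z+2)}{4yz}\geq\frac2{\sqrt{yz}}>1$.

Finally suppose that all three are positive. Then
\begin{align*}
q(v)=\sum_c\sigma_c^2N_c-3\Big(\sum_c\sigma_cv_c\Big)^2,\quad\text{where}\quad N_c=|v|^2+2(2v_c^2+v_av_b).
\end{align*}
By the Cauchy-Schwarz inequality, it suffices to show $\sum_c v_c^2/N_c\leq\frac13$. From \eqref{Splitting} we get
\begin{align*}
\sum_c\frac{9v_c^2}{N_c}\leq1+\sum_c\frac{2v_c^2}{2v_c^2+v_av_b}=4-\sum_c\frac{(v_av_b)^2}{2v_c^2v_av_b+(v_av_b)^2}.
\end{align*}
The denominators in the last sum add up to $(v_1v_2+v_1v_3+v_2v_3)^2$. Another application of the Cauchy-Schwarz inequality shows that this sum is at least $1$, as required.
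\end{proof}

\begin{corollary}\label{VanishingThreefolds}
Let $M$ be a compact K\"ahler threefold with $b_2=1$ and $3$-positive K\"ahler curvature operator. Then $H^1(M,T_M\otimes K_M\otimes F)=0$ for every ample line bundle $F$.
\end{corollary}
\begin{proof}
The class $c_1(F)$ is a positive multiple of the K\"ahler class. By the $\partial\bar\partial$-lemma, $F$ has a Hermitian metric with curvature $c\,\delta_{ab}$ for a constant $c>0$. Apply proposition \ref{TwistedBochner} with $\theta=\frac13$ and proposition \ref{CurvatureTermThreefolds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThreefolds}]
A $3$-positive operator is $4$-positive. By theorem \ref{NWZ} (a), $M$ is therefore biholomorphic to $\CP^3$ or to a smooth quadric in $\CP^4$.

On the quadric we have $b_2=1$ and $K_M=\mathcal{O}(-3)$, and the defining quadratic form induces an isomorphism $T_M\cong\Omega_M^1\otimes\mathcal{O}(2)$. Hence
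\begin{align*}
H^1(M,T_M\otimes K_M\otimes\mathcal{O}(1))\cong H^1(M,\Omega_M^1)\neq0 .
\end{align*}
This contradicts corollary \ref{VanishingThreefolds}, so $M$ is biholomorphic to $\CP^3$.
\end{proof}

\end{document}
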